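\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Sw}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Undecidability of the martingale property]{Undecidability of the
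martingale property of exponentially polynomial processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local martingales $M=\E(\int p(W)\cdot dW)$, where $W$ is a
multivariate Brownian motion and $p$ a polynomial vector field with rational
coefficients. We prove that no algorithm decides whether $M$ is a true
martingale. More precisely, the problem is $\Pi^0_2$-complete, both in
dimension $35$ and, in a larger fixed dimension, for fields of degree four.
Consequently, the characterization of exponentially affine martingales by
Mayerhofer, Muhle-Karbe and Smirnov has no effective counterpart for
polynomial processes, even for solutions of linear stochastic differential
equations.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=\E(X)$ be the stochastic exponential of a continuous local martingale
$X$. Then $M$ is a positive supermartingale, and it may lose mass. If the
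model for $X$ is specified by finitely many parameters, one would like a test
which reads off from these parameters whether $M$ is a \emph{true martingale}.
Such a test tells us whether a change of measure is legitimate \cite{CFY} and
whether a market admits arbitrage \cite{DS}.

In Markovian models the question is equivalent to the non-explosion of an
auxiliary process, see \cite[Section 3.7]{McK}. For one-dimensional
diffusions this leads to explicit integral tests \cite{MU}. For volatility
given by a linear functional of the signature of one time-extended Brownian
motion, the answer depends on a parity and a sign \cite{AGS}. Necessary and
sufficient conditions for multivariate diffusions are the subject of the
recent preprint \cite{BX}.

For the \emph{affine processes} of \cite{DFS}, the problem was solved in all
dimensions by Mayerhofer, Muhle-Karbe and Smirnov \cite{MMS}, who sharpened
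the sufficient conditions of \cite{KMK}. Their criterion is a uniqueness
property of a generalized Riccati equation, and it is always met in the
absence of jumps. The next class of tractable models consists of the
\emph{polynomial processes} \cite{CKT,FL}, whose diffusion matrix may be
quadratic rather than affine in the state. It is natural to ask for a test
which covers them as well.

We show that there is none. The obstruction is already present for
\begin{equation}\label{e:M}
M^p=\E\Big(\int_0^\cdot p(W_s)\cdot dW_s\Big),
\end{equation}
where $W$ is a Brownian motion in $\rr^d$ and $p:\rr^d\to\rr^d$ is a
polynomial. To every integer polynomial $q$ in $k$ variables we attach an
explicit integer vector field $p$ on $\rr^{3k+5}$ such that
\[
M^p\text{ is a martingale}\iff
\forall n\in\nn\ \ \exists m\in\nn^{k-1}:\ q(n,m)=0 .
\]
Together with the negative solution of Hilbert's tenth problem, this
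determines the exact logical complexity of the martingale property: it is
$\Pi^0_2$-complete (Theorem \ref{t:main}). Thus it remains undecidable even
with an oracle for the halting problem. Moreover, every family of mechanically
verifiable sufficient conditions misses some true martingales, and the same
holds for strict local martingales.

To our knowledge these are the first undecidability results for the martingale
property, and for the explosion of Brownian motion with polynomial drift.
Related results exist in other settings. Hilbert's tenth problem was brought
into analysis by Richardson \cite{Ric} and into dynamics by da Costa and Doria
\cite{dCD}; both use the sine function to recognize integers. Blow-up of a
polynomial initial value problem is undecidable \cite{GBC}, and so is the
stability of constrained random walks \cite{Gam}. Almost sure termination of
probabilistic programs is $\Pi^0_2$-complete \cite{KK}.

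The difficulty in our setting is that a computation cannot be initialized.
The noise reaches every open set, so an explosion from any state, however
meaningless, destroys the martingale property. We therefore recognize integers
by a resonance which works from all initial states, and we let the noise
itself search for solutions of $q=0$. From \cite{Ric} we borrow the idea of
dominating the variation of $q$ near lattice points by a polynomial. Our
Lyapunov functions are built with the correctors of averaging theory
\cite{PSV}.

Section \ref{s:prelim} collects terminology and known results. Section
\ref{s:cons} constructs the vector fields, determines when they are
conservative, and reduces their degree to four. Section \ref{s:mart} draws the
conclusions for exponentially polynomial martingales. Appendix \ref{s:ode}
contains the resonance estimate and, as a by-product, an undecidability result
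for the stability of ordinary differential equations.

\section{Polynomial processes}\label{s:prelim}

We write $\nn=\{0,1,2,\dots\}$, identify $\cc$ with $\rr^2$, and use \cite{IW}
as a reference for stochastic calculus. A diffusion is \emph{polynomial} if
its drift and its diffusion matrix are polynomials of degree at most one and
two, respectively. We only need the simplest examples, the solutions of linear
equations
\begin{equation}\label{e:linear}
dX_t=(b_0+B_0X_t)\,dt+\sum_{j=1}^d(b_j+B_jX_t)\,dW^j_t .
\end{equation}
The stochastic integral in \eqref{e:M} is a component of such a process, see
Corollary \ref{c:poly}.

Let $p$ be a polynomial vector field on $\rr^d$, and let $W$ start from $w$
under $\PP_w$. Denote by $\QQ_w$ the law of the solution of
\begin{equation}\label{e:Y}
dY_t=p(Y_t)\,dt+dB_t,\qquad Y_0=w,
\end{equation}
where $B$ is a Brownian motion. Let $\zeta$ be its lifetime and
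$\A=\frac12\Delta+p\cdot\nabla$ its generator. On $\{\zeta<\infty\}$ we have
$|Y_t|\to\infty$ as $t\uparrow\zeta$, see \cite[Section IV.2]{IW}. We call $p$
\emph{conservative} if $\QQ_w(\zeta=\infty)=1$ for all $w$. Girsanov's theorem
gives, for Borel sets $A$,
\begin{equation}\label{e:girsanov}
\EE_w\big(M^p_t\,1_{\{W_t\in A\}}\big)=\QQ_w(\zeta>t,\ Y_t\in A),
\end{equation}
see \cite[Section 3.7]{McK}. Hence neither the starting point nor the time
horizon matters:

\begin{lemma}\label{l:dich}
The following are equivalent:
\begin{enumerate}
\item $M^p$ is a $\PP_w$-martingale for every $w$.
\item $\EE_w(M^p_t)=1$ for some $w$ and some $t>0$.
\item $p$ is conservative.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:girsanov}, (i) and (iii) are equivalent, and they imply (ii). The
same formula shows that the law of $Y_s$ on $\{\zeta>s\}$ is equivalent to
Lebesgue measure for every $s>0$ and every starting point. Under (ii), the
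Markov property at time $t/2$ therefore gives $\QQ_{w'}(\zeta\le t/2)=0$ for
almost all $w'$. Consequently $\{s<\zeta\le s+t/2\}$ is a null set for all
$s>0$ and all starting points. As $\zeta>0$, this proves (iii).
\end{proof}

We use the following form of Khasminskii's tests \cite{Kha}.

\begin{lemma}\label{l:tests}
Let $\mathcal O\subset\rr^d$ be open and $V\ge0$.
\begin{enumerate}
\item Let $V\in C^2(\mathcal O)$ and let $\A V$ be bounded above on
$\mathcal O$. Then $V(Y_t)$ has a finite limit as $t\uparrow\zeta$, almost
surely on the event that $\zeta<\infty$ and $Y_t\in\mathcal O$ for all $t$
close to $\zeta$.
\item Let $V$ be $C^2$ near $\overline{\mathcal O}$, with $\A V\le-1$ on
$\mathcal O$, $V\ge1$ on $\partial\mathcal O$, and $V(w)<1$ for some
$w\in\mathcal O$. Then $p$ is not conservative.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\A V\le C$. Start at a rational time at which $Y\in\mathcal O$.
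Until $Y$ leaves $\mathcal O$ or explodes, $V(Y_t)-Ct$ is a local
supermartingale. It is bounded below on bounded time intervals, so it
converges.

(ii) If $p$ were conservative, the exit time $\tau$ from $\mathcal O$ would
have mean at most $V(w)$ under $\QQ_w$. Then $V(Y_\tau)\ge1$ almost surely,
while its mean is at most $V(w)<1$ by Fatou's lemma.
\end{proof}

Finally, we recall some computability theory \cite{Rog}. A set is
\emph{recursively enumerable} (r.e.) if an algorithm lists its elements. A set
$A\subset\nn$ belongs to $\Pi^0_2$ if
$A=\{e:(e,n)\in S\text{ for all }n\in\nn\}$ for an r.e.\ set
$S\subset\nn^2$. It is \emph{$\Pi^0_2$-hard} if every $\Pi^0_2$ set is its
preimage under a computable map, and \emph{$\Pi^0_2$-complete} if it is both
hard and in $\Pi^0_2$. Complete sets exist. Neither a hard set nor its
complement is r.e., and a hard set cannot be decided with an oracle for the
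halting problem. Polynomials with rational coefficients are coded by integers
in the usual way.

The next result is the theorem of Davis, Putnam, Robinson and Matiyasevich
\cite{Mat}, in Matiyasevich's version with nine unknowns \cite{Jon}. It is
usually stated for subsets of $\nn$; pairs are covered by the injection
$(e,n)\mapsto(e+n)^2+n$.

\begin{theorem}\label{t:dprm}
For every r.e.\ set $S\subset\nn^2$ there is a polynomial $Q$ with integer
coefficients such that $(e,n)\in S$ if and only if $Q(e,n,m)=0$ for some
$m\in\nn^9$.
\end{theorem}

\section{Conservative diffusions with polynomial drift}\label{s:cons}

The main result of this section is Theorem \ref{t:cons}, which expresses a
Diophantine statement as the conservativeness of a vector field. We first
introduce an ordinary differential equation with an observable whose time
average detects integer zeros of a polynomial. We then embed it in a
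diffusion, and treat the two implications with two Lyapunov functions. At the
end of the section we lower the degree of the drift.

Fix $k,\nu\ge1$ and $q\in\zz[\theta_1,\dots,\theta_k]$ of degree at most
$\nu$. By a \emph{zero} of $q$ we always mean a zero in $\nn^k$. Let $\|q\|$
be the sum of the absolute values of the coefficients, and fix an integer
$c\ge\max\{1,\nu^2\|q\|^2\}$. For $\theta\in\rr_+^k$, $\eta\in\rr$ and
$z\in\cc^k$ put
\begin{align*}
K&=c\,(1+\theta_1+\dots+\theta_k)^{2\nu},\qquad
\lambda=1+1600K|\theta|^2,\\
g&=1-4q(\theta)^2-2(\eta-\theta_1)^2-20K\sum_{j=1}^k|1-z_j|^2 .
\end{align*}
Note that $K,\lambda\ge1$ and $g\le1$. If $m$ is a point of $\nn^k$ nearest to
$\theta$, the mean value theorem gives
\begin{equation}\label{e:lip}
|q(\theta)-q(m)|^2\le K|\theta-m|^2 .
\end{equation}

Regard $\eta$ and $\theta$ as parameters, and consider the system
\begin{equation}\label{e:ode}
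\dot\phi=\omega(\phi):=\lambda^{-1}\cos^2\phi+\lambda\sin^2\phi,\qquad
\dot z_j=2i\theta_j\,\omega(\phi)z_j+1-z_j .
\end{equation}
Let $T$ be a positive multiple of $2\pi$, and let $g(s)$ be the value of $g$
along the solution starting from $(\phi,z)$. Define
\[
\bar g=\frac1T\int_0^Tg(s)\,ds,\qquad U=\frac1T\int_0^T(T-s)\,g(s)\,ds .
\]
Both are smooth functions of $(\eta,\theta,\phi,z)$, periodic in $\phi$.
Integration by parts shows that the derivative of $U$ along \eqref{e:ode}
equals $\bar g-g$.

\begin{lemma}\label{l:avg}
\begin{enumerate}
\item Let $m$ be a point of $\nn^k$ nearest to $\theta$. For all
$\eta,\phi,z$ and $T$ we have $\bar g\le1-\frac43(\eta-m_1)^2$. If
$q(m)\ne0$, then $\bar g\le-1$.
\item Let $m$ be a zero of $q$ and $R\ge1$. There is a $T$ such that
$\bar g\ge\frac15$ whenever $\theta=m$, $|\eta-m_1|\le\frac35$ and
$\max_j|z_j|\le R$.
\end{enumerate}
\end{lemma}

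\begin{proof}
(i) Lemma \ref{l:res}(i) yields
\[
\bar g\le1-4q(\theta)^2-2(\eta-\theta_1)^2-4K|\theta-m|^2 .
\]
The first claim follows from $2a^2+4b^2\ge\frac43(a+b)^2$. If $q(m)\ne0$, then
\eqref{e:lip} gives $1\le q(m)^2\le2q(\theta)^2+2K|\theta-m|^2$, and the
second claim follows.

(ii) By Lemma \ref{l:res}(ii),
\[
\bar g\ge1-\frac{18}{25}-\frac{80K|m|^2}{\lambda}-\frac{20Kk(1+R)^2}{T}
\ge\frac{23}{100}-\frac{20Kk(1+R)^2}{T}. \qedhere
\]
\end{proof}

We now define the diffusion. Its state is
\[
(x,y,v,z,u)\in\rr\times\rr^k\times\cc\times\cc^k\times\cc=\rr^{3k+5}.
\]
Write $v=\rho e^{i\phi}$ and $L=2\nu+3$, and set
\begin{gather*}
\xi=\rho^4y,\qquad\theta_j=\xi_j^2,\qquad\eta=x^2,\qquad
r=\rho^2-\rho^4|u|^2,\\
\Omega=\rho^8\big((\Re v)^2+\lambda^2(\Im v)^2\big)
=\rho^{10}\lambda\,\omega(\phi).
\end{gather*}
The vector field $p_q$ has the components
\begin{equation}\label{e:field}
\begin{aligned}
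p^x&=0,& p^y&=-\rho^8|\xi|^{2L}y,\\
p^v&=(r+i\Omega)v,& p^{z_j}&=2i\theta_j\Omega z_j+\rho^{10}\lambda(1-z_j),\\
p^u&=\rho^{10}\lambda\,(g-|u|^2)u .
\end{aligned}
\end{equation}
Only even powers of $\rho$ occur, so $p_q$ is a polynomial with integer
coefficients. Its degree is bounded in terms of $\nu$ alone.

The blocks have the following roles. The modulus $\rho$ explodes unless the
brake $u$ is engaged. During an explosion $x$ hardly moves, and it proposes an
integer $n\approx x^2$. Meanwhile $\xi$ is a fast recurrent diffusion, so that
$\theta$ visits every part of $\rr_+^k$. On a still faster scale $(\phi,z)$
follows \eqref{e:ode}, and $u$ grows or decays according to the sign of
$\bar g$. Thus the brake is engaged when $\theta$ passes a zero of $q$ with
first coordinate $n$.

On $\{\rho>0\}$ we use the coordinates $(x,\xi,\rho,\phi,z,u)$. In these the
generator is
\begin{equation}\label{e:gen}
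\A=\rho^{10}\lambda\,\F+\rho^8\Sw+r\D
+\tfrac12\rho^{-2}\big(\D^2+\partial_\phi^2\big)
+\tfrac12\big(\partial_x^2+\Delta_z+\Delta_u\big),
\end{equation}
where
\[
\D=\rho\,\partial_\rho+4\xi\cdot\nabla_\xi,\qquad
\Sw=\tfrac12\Delta_\xi-|\xi|^{2L}\xi\cdot\nabla_\xi,
\]
and $\F$ is the derivative along \eqref{e:ode} and $\dot u=(g-|u|^2)u$. Since
$\F U=\bar g-g$, the function $H=|u|^2e^{2U}$ satisfies
\begin{equation}\label{e:H}
\F H=2(\bar g-|u|^2)H .
\end{equation}

Let $h$ be a smooth function of the norm $|b|$ which is nondecreasing,
vanishes for $|b|\le1$ and equals $|b|-1$ for $|b|\ge2$. Each of the blocks
$b=y,z_1,\dots,z_k,u$ satisfies $b\cdot p^b\le0$ when $|b|\ge1$. Hence there
is a constant $C$ with
\begin{equation}\label{e:h}
\A h(b)\le C\qquad\text{on }\rr^{3k+5}.
\end{equation}

\begin{proposition}\label{p:cons}
If every $n\in\nn$ is the first coordinate of a zero of $q$, then $p_q$ is
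conservative.
\end{proposition}

\begin{proof}
On $\{\zeta<\infty\}$ the Brownian coordinate $x$ converges as
$t\uparrow\zeta$. The blocks $y,z,u$ stay bounded by \eqref{e:h} and Lemma
\ref{l:tests}(i). Hence $\rho\to\infty$. Moreover, there are a zero $m$ and an
integer $R\ge1$ such that, for every $R_0$, the process eventually stays in
\[
\mathcal O=\big\{|x^2-m_1|<\tfrac35,\ \max_j|z_j|<R,\ |u|<R,\ \rho>R_0\big\}.
\]
There are only countably many pairs $(m,R)$. By Lemma \ref{l:tests}(i), it
suffices to find for each of them an $R_0$ and a function $V\ge\log\rho-1$
with $\A V\le0$ on $\mathcal O$. The constants below may depend on $m$ and
$R$, but not on $R_0$.

Take $T$ from Lemma \ref{l:avg}(ii) and put
$\xi^*=(\sqrt{m_1},\dots,\sqrt{m_k})$. By compactness there is a $\delta>0$
such that $\bar g\ge\frac1{10}$ at all points of $\mathcal O$ with
$|\xi-\xi^*|\le2\delta$. Choose a smooth $\chi:\rr^k\to[0,1]$ which equals one
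for $|\xi-\xi^*|\le\delta$ and zero for $|\xi-\xi^*|\ge2\delta$.

\emph{Step 1: the search.} Let $\psi_0$ be a smooth function on $\rr^k$ which
equals $-|\xi-\xi^*|^{-N}$ for $|\xi-\xi^*|\ge\delta$. On this set
\[
\Sw\psi_0=-N|\xi-\xi^*|^{-N-2}
\Big(\frac{N+2-k}{2}+|\xi|^{2L}\xi\cdot(\xi-\xi^*)\Big).
\]
This is strictly negative if $N$ is large, because
$|\xi|^{2L}\xi\cdot(\xi-\xi^*)$ is bounded below. Also
$\Sw|\xi|^2=k-2|\xi|^{2L+2}$. Adding a large multiple of $\psi_0$ and a
constant to $|\xi|^2$, we obtain a function $\psi\ge0$ with
\[
\Sw\psi\le-(1+|\xi|^2)+C_1\chi
\]
for some $C_1>0$. The functions $\psi$, $\D\psi$ and $\D^2\psi$ are
$O(1+|\xi|^2)$, and $r=O(\rho^4)$ on $\mathcal O$. So \eqref{e:gen} gives, for
large $\rho$,
\begin{equation}\label{e:step1}
\A(\rho^{-5}\psi)=\rho^3\Sw\psi+O\big(\rho^{-1}(1+|\xi|^2)\big)
\le-\tfrac12\rho^3+C_1\rho^3\chi .
\end{equation}

\emph{Step 2: the brake.} Let $G=\log(1+\rho^{10}H)$. On the part of
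$\mathcal O$ where $\xi\in\operatorname{supp}\chi$, the variables $x,\xi,z,u$
are bounded. There $G=O(\log\rho)$, and the first and second derivatives of
$G$ with respect to $(x,\xi,\log\rho,\phi,z)$ are bounded. Hence all terms of
\eqref{e:gen} other than $\rho^{10}\lambda\F$ and $\frac12\Delta_u$ contribute
$O(\rho\log\rho)$ to $\A(\rho^{-7}\chi G)$. Put $\kappa=\rho^{10}H$. By
\eqref{e:H},
\[
\A(\rho^{-7}\chi G)=2\rho^3\chi
\Big(\frac{\lambda\kappa}{1+\kappa}(\bar g-|u|^2)
+\frac{e^{2U}}{(1+\kappa)^2}\Big)+O(\rho\log\rho).
\]
On the support of $\chi$ we have $\bar g\ge\frac1{10}$, and $\lambda$ and $U$
are bounded. Since $\kappa(1+\kappa)^{-1}+(1+\kappa)^{-2}\ge\frac34$, there
are $c_2,C_2>0$ with
\begin{equation}\label{e:step2}
\A(\rho^{-7}\chi G)\ge\rho^3\chi\,(c_2-C_2|u|^2)-C_2\,\rho\log\rho .
\end{equation}

\emph{Step 3: conclusion.} Set
\[
V=\log\rho+\rho^{-5}\psi-\frac{C_1}{c_2}\,\rho^{-7}\chi G .
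\]
Then $V\ge\log\rho-1$ for large $\rho$. We have $\A\log\rho=r$, and the terms
$C_1\rho^3\chi$ from \eqref{e:step1} and \eqref{e:step2} cancel. Therefore
\[
\A V\le\rho^2-\tfrac12\rho^3+(C\rho^3-\rho^4)|u|^2+C\rho\log\rho ,
\]
which is negative on $\mathcal O$ once $R_0$ is large.
\end{proof}

\begin{proposition}\label{p:expl}
If some $n\in\nn$ is not the first coordinate of a zero of $q$, then $p_q$ is
not conservative.
\end{proposition}

\begin{proof}
Take $T=2\pi$ and $\Psi=|\xi|^{2L+2}/(2L+2)$, and let
\[
\mathcal O=\big\{\rho>R_0,\ |x^2-n|<\tfrac1{20},\ \max_j|z_j|<2,\
\Psi<8\log\rho,\ \rho^2|u|^2<\tfrac12\big\}.
\]
Again $R_0$ will be large, and the constants do not depend on it. Every zero
$m$ satisfies $|x^2-m_1|\ge\frac{19}{20}$ on $\overline{\mathcal O}$. So Lemma
\ref{l:avg}(i) and the definition of $r$ give
\begin{equation}\label{e:onO}
\bar g\le-\tfrac15,\qquad\tfrac12\rho^2\le r\le\rho^2
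\qquad\text{on }\overline{\mathcal O}.
\end{equation}

We need bounds on $U$ for large $\xi$. The discs $\{|z_j|\le2\}$ are forward
invariant under \eqref{e:ode}, and $\lambda$ has degree $2L-2$ in $\xi$. On
these discs, $g$ and the $(\phi,z)$-Jacobian of the right-hand side of
\eqref{e:ode} are therefore bounded by $C(1+|\xi|^{2L})$. All first and second
derivatives of $g$ and of this right-hand side grow at most polynomially in
$\xi$. It follows that $|U|\le C(1+|\xi|^{2L})$. By Gronwall's lemma for the
variational equations, the first and second derivatives of $U$ in
$(x,\xi,\phi,z)$ are bounded by $\exp(C(1+|\xi|^{2L}))$. On
$\overline{\mathcal O}$ we have $|\xi|^{2L}\le C(\log\rho)^{L/(L+1)}$. Hence
$|\xi|$, $e^{\pm U}$ and these derivatives are at most $\rho^{o(1)}$ as
$\rho\to\infty$, uniformly on $\overline{\mathcal O}$.

Now consider
\[
V=\frac{R_0}{\rho}+400(x^2-n)^2+\sum_{j=1}^kh(z_j)+\rho^{-8}e^\Psi+\rho^6H^2 .
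\]
At a boundary point of $\mathcal O$, one of the five defining inequalities is
an equality, and the corresponding term of $V$ is at least one. For the last
term this holds because $\rho^3H=\frac12\rho\,e^{2U}\ge1$ there. Moreover,
$V<1$ if $x^2=n$, the blocks $y,z,u$ vanish, and $\rho$ is large enough.

It remains to estimate $\A V$ on $\mathcal O$. By \eqref{e:onO},
\[
\A\rho^{-1}=-r\rho^{-1}+\tfrac12\rho^{-3}\le-\tfrac14\rho .
\]
The contributions of the second and third term are bounded above, see
\eqref{e:h}. For the fourth term we use $\nabla\Psi=|\xi|^{2L}\xi$ and
$\D\Psi=8(L+1)\Psi=O(\log\rho)$:
\begin{align*}
\A(\rho^{-8}e^\Psi)&=\Sw e^\Psi+O\big(\rho^{-6}(\log\rho)^2\big)e^\Psi\\
&\le e^\Psi\Big(1+\frac{2L+k}{2}|\xi|^{2L}-\frac12|\xi|^{4L+2}\Big)\le C .
\end{align*}
For the fifth term put $\kappa=\rho^3H$. By \eqref{e:H} and \eqref{e:onO} we
have $\rho^{10}\lambda\F\kappa^2\le-\frac45\rho^{10}\kappa^2$. Next,
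$\frac12\Delta_u\kappa^2=8\rho^3e^{2U}\kappa$. By the bounds on $U$, the
remaining terms of \eqref{e:gen} contribute at most $\rho^{8+o(1)}\kappa^2$.
So for large $\rho$,
\[
\A\kappa^2\le-\tfrac12\rho^{10}\kappa^2+\rho^4\kappa\le1 .
\]
Altogether $\A V\le C-R_0^2/4\le-1$ for large $R_0$, and Lemma
\ref{l:tests}(ii) applies.
\end{proof}

Combining the two propositions with Lemma \ref{l:dich}, we obtain:

\begin{theorem}\label{t:cons}
Let $p=p_q$ be given by \eqref{e:field}. The following are equivalent:
\begin{enumerate}
\item $M^p$ is a true martingale.
\item $p$ is conservative.
\item For every $n\in\nn$ there is an $m\in\nn^{k-1}$ with $q(n,m)=0$.
\end{enumerate}
\end{theorem}

The degree of $p_q$ is large. The next result holds for arbitrary polynomial
drifts and trades degree for dimension. Each monomial is replaced by a new
variable which relaxes quickly to its correct value.

\begin{proposition}\label{p:degree}
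Let $p$ be a vector field on $\rr^d$ with integer coefficients and degree at
most $\ell$, where $\ell\ge2$. One can compute a vector field $\hat p$ with
integer coefficients and degree at most four, in dimension
$\binom{d+\ell}{\ell}-1$, which is conservative if and only if $p$ is.
\end{proposition}

\begin{proof}
The new state is $a=(a_\alpha)$, indexed by the $\alpha\in\nn^d$ with
$1\le|\alpha|\le\ell$. We denote the block $(a_\alpha)_{|\alpha|=1}$ by
$w\in\rr^d$. Let $\pi(a)$ be the affine map obtained from $p(w)$ by replacing
each monomial $w^\alpha$ with $a_\alpha$. For $|\alpha|\ge2$ fix a
factorization $w^\alpha=w_jw^{\alpha'}$. With $\Lambda=1+|a|^2$, define
\[
\hat p^{\,w}=\pi(a),\qquad
\hat p^{\,\alpha}=\Lambda\,(w_ja_{\alpha'}-a_\alpha),\quad|\alpha|\ge2 .
\]
Write $\hat\A$ and $\hat\QQ_a$ for the corresponding generator and laws. We
measure the error by
\[
\varepsilon_\alpha=\frac{a_\alpha-w^\alpha}{\langle w\rangle^{|\alpha|}},
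\qquad J=\sum_\alpha(2d)^{-|\alpha|}\varepsilon_\alpha^2,
\qquad\text{where }\langle w\rangle=(1+|w|^2)^{1/2}.
\]

\emph{Step 1: the error vanishes at an explosion.} The components
$\hat p^{\,\alpha}$ move $\varepsilon_\alpha$ with velocity
$\Lambda(w_j\langle w\rangle^{-1}\varepsilon_{\alpha'}-\varepsilon_\alpha)$.
Each $\alpha'$ is used for at most $d$ indices $\alpha$, and
$\varepsilon_{\alpha'}=0$ if $|\alpha'|=1$. Their contribution to $\hat\A J$
is therefore at most
\[
\Lambda\sum_{|\alpha|\ge2}(2d)^{-|\alpha|}
(\varepsilon_{\alpha'}^2-\varepsilon_\alpha^2)\le-\tfrac12\Lambda J .
\]
The first and second derivatives of $\varepsilon_\alpha$ are
$O(1+|\varepsilon_\alpha|)$, and $|\pi|\le C\sqrt\Lambda$. So the other terms
are at most $C\sqrt\Lambda(\sqrt J+J)+C(1+J)$. As the sets
$\{\Lambda\le\Lambda_0\}$ are compact, we get
\begin{equation}\label{e:J}
\hat\A J\le C-\tfrac14\Lambda J .
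\end{equation}
By supermartingale convergence, on $\{\zeta<\infty\}$ the process $J$ has a
finite limit and $\int_0^\zeta\Lambda J\,dt<\infty$. In particular, an
explosion forces the block $w$ to be unbounded. Its drift is
$O(\sqrt\Lambda)$, so $\int_0^\zeta\Lambda\,dt=\infty$. Hence $J\to0$ almost
surely on $\{\zeta<\infty\}$.

\emph{Step 2: comparison of lifetimes.} We claim that, for all $a$ and $t$,
\begin{equation}\label{e:compare}
\big|\hat\QQ_a(\zeta\le t)-\QQ_w(\zeta\le t)\big|\le C\sqrt{J(a)+t}.
\end{equation}
Looking at $a_\alpha$ for the monomials $w_j^\ell$, we find a $J_0>0$ such
that $\langle w\rangle^{2\ell}\le C\Lambda$ on $\{J\le J_0\}$. On this set
\[
|\pi(a)-p(w)|^2\le C\langle w\rangle^{2\ell}J\le C\Lambda J .
\]
We may assume $J(a)<J_0$. Let $\sigma$ be the time at which $J$ reaches $J_0$,
let $\tau_R$ be the exit time of the block $w$ from the ball of radius $R$,
and put $\tau=t\wedge\sigma\wedge\tau_R$. Up to $\tau$ the process stays in a
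compact set. By \eqref{e:J}, both the probability of
$\{\sigma\le t\wedge\tau_R\}$ and the mean of $\int_0^\tau|\pi-p|^2ds$ are at
most $C(J(a)+t)$.

Girsanov's theorem provides an equivalent measure under which the block $w$
has drift $p$ up to $\tau$. The relative entropy of $\hat\QQ_a$ with respect
to it is at most $C(J(a)+t)$. Under the new measure, let $Y$ solve \eqref{e:Y}
with the new Brownian motion. It agrees with the block $w$ up to $\tau$.
Outside $\{\sigma\le t\wedge\tau_R\}$, the event $\{\tau_R\le t\}$ thus
coincides with the event that $Y$ leaves the ball by time $t$. Pinsker's
inequality bounds the difference of their probabilities under the respective
measures by $C\sqrt{J(a)+t}$. Letting $R\to\infty$ proves \eqref{e:compare}.

\emph{Step 3: conclusion.} Fix $t>0$ so small that the right-hand side of
\eqref{e:compare} is at most $\frac12$ whenever $J(a)\le t$. For either
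diffusion, let $\sigma_n\uparrow\zeta$ be the exit times from the balls of
radius $n$. Apply L\'evy's zero--one law to the events $\{\zeta\le s\}$ with
$s$ rational, and use the strong Markov property. This shows that, almost
surely on $\{\zeta<\infty\}$, the probability of exploding within time $t$
from the state at $\sigma_n$ tends to one.

If $p$ is not conservative, there is thus a $w$ with
$\QQ_w(\zeta\le t)\ge\frac34$. The point $a=(w^\alpha)$ has $J(a)=0$, so
$\hat\QQ_a(\zeta\le t)\ge\frac14$. If $\hat p$ is not conservative, then by
Step 1 there is an $a$ with $J(a)\le t$ and
$\hat\QQ_a(\zeta\le t)\ge\frac34$. Hence $\QQ_w(\zeta\le t)\ge\frac14$.
\end{proof}

\section{Exponentially polynomial martingales}\label{s:mart}

We can now locate the martingale property in the arithmetical hierarchy. Let
$\mathcal M(d,\ell)$ be the set of vector fields $p$ on $\rr^d$, with rational
coefficients and degree at most $\ell$, for which $M^p$ is a true martingale.
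By Lemma \ref{l:dich} we may assume $W_0=0$. We first give the upper bound for
the complexity of this set, then the main theorem, and finally its
translation to polynomial processes.

\begin{lemma}\label{l:upper}
$\mathcal M(d,\ell)$ belongs to $\Pi^0_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:dich} and monotone convergence, $p\in\mathcal M(d,\ell)$ if
and only if for every $n\ge1$ there is an $R\in\nn$ with
$\EE(M_1^p\wedge R)>1-1/n$. It suffices to show that $\EE(M^p_1\wedge R)$ can
be computed to any given accuracy from $p$ and $R$, for then this inequality
is an r.e.\ condition.

Let $I_N$ be the left-point Riemann sum with mesh $1/N$ for
\[
\log M_1^p=\int_0^1p(W_s)\cdot dW_s-\frac12\int_0^1|p(W_s)|^2ds .
\]
The It\^o isometry and Gaussian moments give
$\EE|I_N-\log M_1^p|\le C/\sqrt N$, with $C$ computable from $p$. The function
$s\mapsto e^s\wedge R$ is $R$-Lipschitz, so $\EE(e^{I_N}\wedge R)$ differs
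from $\EE(M_1^p\wedge R)$ by at most $RC/\sqrt N$. The former is a
finite-dimensional Gaussian integral of an explicit bounded function with
computable local Lipschitz constants. It can be computed by quadrature.
\end{proof}

\begin{theorem}\label{t:main}
There are integers $d_0$ and $\ell_0$ such that $\mathcal M(d,\ell)$ is
$\Pi^0_2$-complete in each of the following cases:
\begin{enumerate}
\item $d\ge35$ and $\ell\ge\ell_0$;
\item $d\ge d_0$ and $\ell\ge4$.
\end{enumerate}
In particular, no algorithm decides whether $M^p$ is a true martingale. The
same holds if only integer coefficients are allowed.
\end{theorem}

\begin{proof}
Write a $\Pi^0_2$-complete set as
$A=\{e:(e,n)\in S\text{ for all }n\}$ with $S$ r.e., and let $Q$ be the
polynomial of Theorem \ref{t:dprm}. The polynomial $q_e=Q(e,\cdot)$ has $k=10$
variables and degree at most $\nu=\deg Q$. Hence $p_{q_e}$ is a vector field
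in dimension $3k+5=35$, it can be computed from $e$, and its degree has a
bound $\ell_0$ independent of $e$. By Theorem \ref{t:cons},
\[
e\in A\iff p_{q_e}\in\mathcal M(35,\ell_0).
\]
By Proposition \ref{p:degree} and Lemma \ref{l:dich}, this is also equivalent
to $\hat p_{q_e}\in\mathcal M(d_0,4)$, where $d_0=\binom{35+\ell_0}{35}-1$.
Appending zero components to a vector field does not change $M^p$. This proves
hardness in both cases, and Lemma \ref{l:upper} completes the proof.
\end{proof}

Both problems solved in \cite{MMS} for affine processes therefore become
unsolvable for polynomial ones.

\begin{corollary}\label{c:poly}
There is an integer $n$ with the following property. Consider the polynomial
diffusions \eqref{e:linear} in $\rr^n$ with $d=35$, $X_0=0$, rational
coefficients and strictly triangular matrices $B_j$. Among those for which
$\E(X^n)$ is a local martingale, it is $\Pi^0_2$-hard to decide whether it is
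a true martingale. The same holds for $\exp(X^n)$.
\end{corollary}

\begin{proof}
Let $p$ have degree at most $\ell_0$. Let $X^1,\dots,X^{n-1}$ be the monomials
in $W$ of degrees $1$ to $2\ell_0$, ordered by degree. Take
\[
X^n=\int_0^\cdot p(W_s)\cdot dW_s\qquad\text{or}\qquad X^n=\log M^p,
\]
respectively. By It\^o's formula, the coefficients of each $dX^i$ are affine
functions of $X^1,\dots,X^{i-1}$. So $X$ solves an equation of the stated
form, which can be computed from $p$. Now apply Theorem \ref{t:main}(i).
\end{proof}

\begin{remark}
\begin{enumerate}
\item Neither $\mathcal M(d_0,4)$ nor its complement is r.e. Consider any
sufficient condition for the martingale property whose validity is witnessed
by a finite certificate that an algorithm can check, for instance a
semialgebraic Lyapunov function. Such a condition fails for infinitely many
true martingales $M^p$. The same applies to sufficient conditions for being a
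strict local martingale.
\item No numerical method computes $\EE(M_1^p)$ to a prescribed accuracy for
all quartic $p$ on $\rr^{d_0}$. Otherwise the condition $\EE(M_1^p)<1$ would
be r.e.
\item Consider the market $S=W-\int_0^\cdot p(W_s)\,ds$ on $[0,1]$ in the
Brownian filtration. The only possible density of an equivalent local
martingale measure is $M^p_1$. By \cite{DS}, the market satisfies ``no free
lunch with vanishing risk'' if and only if $\EE(M_1^p)=1$. So this property is
$\Pi^0_2$-complete as well.
\item The construction is effective. Apply it to the statement that no integer
codes a proof of a contradiction in ZFC. This yields a specific $p$ for which,
provably in ZFC, $M^p$ is a martingale if and only if ZFC is consistent. If
ZFC is consistent, then by G\"odel's second theorem it cannot prove that this
true martingale is one.
\item For $\ell\le1$ the field $p$ is Lipschitz, and $M^p$ is always a
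martingale. For $d=1$, Feller's test shows that $M^p$ is a martingale if and
only if $\deg p\le1$, or the degree is odd and the leading coefficient is
negative. We do not know whether the problem is decidable for degrees two and
three, or in the dimensions between $2$ and $34$.
\end{enumerate}
\end{remark}

Theorem \ref{t:cons} also produces examples that can be written down in full.

\begin{example}
Let $q=\theta_1-\theta_2^2-\theta_3^2-\theta_4^2-\theta_5^2$. Then $M^{p_q}$
is a true martingale, by Lagrange's four-square theorem. If the last square is
omitted, we obtain a strict local martingale, because $7$ is not a sum of
three squares. Now let
\[
q=4a_2a_3a_4-(\theta_1+2)(a_2a_3+a_3a_4+a_4a_2),\qquad a_j=\theta_j+1 .
\]
Here $W$ has dimension $17$. The process $M^{p_q}$ is a true martingale if and
only if $4/n$ is a sum of three unit fractions for every $n\ge2$, that is, if
and only if the Erd\H os--Straus conjecture holds.
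\end{example}

\appendix
\section{ODE results}\label{s:ode}

The following lemma is the integer test used in Lemma \ref{l:avg}. The angle
$\phi$ acts as a clock which spends most of its time near multiples of $\pi$.
The oscillator $z$ can remain close to $1$ only if it makes a whole number of
turns between two ticks.

\begin{lemma}\label{l:res}
Let $\lambda\ge1$ and $\vartheta\ge0$, and let $(\phi,z)$ be any solution in
$\rr\times\cc$ of
\[
\dot\phi=\lambda^{-1}\cos^2\phi+\lambda\sin^2\phi,\qquad
\dot z=2i\vartheta\dot\phi\,z+1-z .
\]
Then $|z(s)|\le\max\{1,|z(0)|\}$ for $s\ge0$. If $T$ is a positive multiple of
$2\pi$, the following hold.
\begin{enumerate}
\item $\frac1T\int_0^T|1-z|^2ds\ge\frac15\operatorname{dist}(\vartheta,\nn)^2$.
\item If $\vartheta\in\nn$, then
$\frac1T\int_0^T|1-z|^2ds\le4\vartheta^2/\lambda+(1+|z(0)|)^2/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\frac12\frac{d}{ds}|z|^2=\Re z-|z|^2$. Since
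\[
\int_0^\pi\frac{d\phi}{\lambda^{-1}\cos^2\phi+\lambda\sin^2\phi}=\pi,
\]
we have $\phi(s+\pi)=\phi(s)+\pi$. Put $a=e^{2i\vartheta\phi}$.

(i) It suffices to treat $T=2\pi$. The derivative of $z/a$ is $(1-z)/a$, so
\[
|z(s+\pi)-e^{2\pi i\vartheta}z(s)|\le\int_s^{s+\pi}|1-z| .
\]
By the triangle inequality,
\[
|1-e^{2\pi i\vartheta}|\le|1-z(s)|+|1-z(s+\pi)|+\int_s^{s+\pi}|1-z| .
\]
The left-hand side is at least $4\operatorname{dist}(\vartheta,\nn)$.
Integrating over $s\in[0,\pi]$ gives
\[
\frac1{2\pi}\int_0^{2\pi}|1-z|\,ds
\ge\frac{2}{1+\pi}\operatorname{dist}(\vartheta,\nn).
\]
Now use the Cauchy--Schwarz inequality and $(1+\pi)^2<20$.

(ii) We have $\frac{d}{ds}(z-a)=(2i\vartheta\dot\phi-1)(z-a)+1-a$, whence
\[
\frac{d}{ds}|z-a|^2=-|z-a|^2-|1-z|^2+|1-a|^2 .
\]
For integer $\vartheta$,
\[
|1-a|^2=4\sin^2(\vartheta\phi)\le4\vartheta^2\sin^2\phi
\le4\vartheta^2\dot\phi/\lambda .
\]
Integrate over $[0,T]$ and use $\phi(T)-\phi(0)=T$.
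\end{proof}

Arnold \cite{Arn} asked whether the stability of an equilibrium is decidable
for polynomial vector fields with rational coefficients. Lemma \ref{l:avg}
gives a short negative answer, which is not needed in the main text. We
recall, but have not been able to verify, a recent announcement by M.~Korda of
a negative answer for Lyapunov stability, and we claim no priority for that
conclusion. The version below covers Lyapunov, asymptotic and global
asymptotic stability at once.

\begin{theorem}
There is an integer $\ell$ such that no algorithm distinguishes, among the
vector fields on $\rr^{29}$ of degree at most $\ell$ with integer coefficients
and an equilibrium at the origin, those for which the origin is globally
asymptotically stable from those for which it is not Lyapunov stable.
\end{theorem}

\begin{proof}
By Theorem \ref{t:dprm}, the existence of a zero is undecidable for
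polynomials $q$ of bounded degree in $k=9$ variables. Let
$X=(v,Z,y)\in\cc\times\cc^k\times\rr^k=\rr^{29}$. For $v=\rho e^{i\phi}\ne0$
put $z_j=Z_j/v$, $\theta_j=y_j^2/\rho^2$ and $\eta=\theta_1$, and consider the
vector field with components
\[
(g+i\lambda\omega)v,\qquad
\big(g+i(1+2\theta_j)\lambda\omega\big)Z_j+\lambda(v-Z_j),\qquad gy .
\]
It is rational and homogeneous of degree one, and its denominator is a power
of $\rho^2$. Multiply it by $\rho^{2N}$, with $N$ large and depending only on
the degree bound for $q$. This gives a polynomial field $f$ with integer
coefficients which vanishes on $\{v=0\}$. We study
\[
\dot X=f(X)-|X|^{2N+2}X .
\]
The set $\{v=0\}$ is invariant. Off this set $\theta$ is constant. In the time
$s$ given by $ds=\lambda\rho^{2N}dt$, the pair $(\phi,z)$ solves
\eqref{e:ode}, and
\begin{equation}\label{e:radial}
d\log\rho=\lambda^{-1}g\,ds-|X|^{2N+2}dt .
\end{equation}

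Suppose $q$ has no zero. By Lemma \ref{l:avg}(i), $g$ has a negative integral
over every $s$-interval of length $2\pi$. As $g\le1\le\lambda$, the integral
of $\lambda^{-1}g$ over any $s$-interval is at most $2\pi$. Furthermore
$|X|^2=\rho^2(1+|z|^2+\sum_j\theta_j)$ and $|z_j|^2\le1+|z_j(0)|^2$. Hence
\[
|X(t)|\le\sqrt{k+1}\,e^{2\pi}|X(0)|\exp\Big(-\int_0^t|X|^{2N+2}\Big),
\]
and this also holds if $v(0)=0$. So the origin is stable. If the integral
diverges, then $X(t)\to0$. If it converges, then $\liminf|X(t)|=0$, and
stability again gives $X(t)\to0$.

Suppose $q$ has a zero $m$. Start with $\theta=m$, $z_j=1$ and arbitrarily
small $\rho>0$. Then $|z_j|\le1$ and $|X|\le C\rho$, so \eqref{e:radial} gives
$d\log\rho/ds\ge\lambda^{-1}g-C\rho^2$. By Lemma \ref{l:avg}(ii), the mean of
$g$ over each $s$-interval of some fixed length is at least $\frac15$. Assume
that $C\rho^2\le1/(10\lambda)$ for all times. Then $\rho$ is bounded away from
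zero, so $s\to\infty$, and then $\log\rho\to\infty$. This is a contradiction.
Thus the solution leaves a fixed ball, and the origin is not stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} E.~Abi Jaber, P.~Gassiat and D.~Sotnikov, \emph{Martingale
property and moment explosions in signature volatility models},
arXiv:2503.17103, 2025.

\bibitem{Arn} V.~I. Arnold, contribution to \emph{Problems of present day
mathematics}, in: Mathematical Developments Arising from Hilbert Problems,
Proc. Sympos. Pure Math. 28, Amer. Math. Soc., 1976.

\bibitem{BX} E.~Bayraktar and H.~Xing, \emph{Necessary and sufficient
conditions for the martingale property of stochastic exponentials driven by
multi-dimensional diffusions}, arXiv:2611.07083, 2026.

\bibitem{CFY} P.~Cheridito, D.~Filipovi\'c and M.~Yor, \emph{Equivalent and
absolutely continuous measure changes for jump-diffusion processes}, Ann.
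Appl. Probab. 15 (2005), 1713--1732.

\bibitem{CKT} C.~Cuchiero, M.~Keller-Ressel and J.~Teichmann,
\emph{Polynomial processes and their applications to mathematical finance},
Finance Stoch. 16 (2012), 711--740.

\bibitem{dCD} N.~C.~A. da Costa and F.~A. Doria, \emph{Undecidability and
incompleteness in classical mechanics}, Internat. J. Theoret. Phys. 30 (1991),
1041--1073.

\bibitem{DS} F.~Delbaen and W.~Schachermayer, \emph{A general version of the
fundamental theorem of asset pricing}, Math. Ann. 300 (1994), 463--520.

\bibitem{DFS} D.~Duffie, D.~Filipovi\'c and W.~Schachermayer, \emph{Affine
processes and applications in finance}, Ann. Appl. Probab. 13 (2003),
984--1053.

\bibitem{FL} D.~Filipovi\'c and M.~Larsson, \emph{Polynomial diffusions and
applications in finance}, Finance Stoch. 20 (2016), 931--972.

\bibitem{Gam} D.~Gamarnik, \emph{On deciding stability of constrained
homogeneous random walks and queueing systems}, Math. Oper. Res. 27 (2002),
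272--293.

\bibitem{GBC} D.~S. Gra\c ca, J.~Buescu and M.~L. Campagnolo,
\emph{Computational bounds on polynomial differential equations}, Appl. Math.
Comput. 215 (2009), 1375--1385.

\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic Differential Equations
and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Jon} J.~P. Jones, \emph{Universal Diophantine equation}, J. Symbolic
Logic 47 (1982), 549--571.

\bibitem{KMK} J.~Kallsen and J.~Muhle-Karbe, \emph{Exponentially affine
martingales, affine measure changes and exponential moments of affine
processes}, Stochastic Process. Appl. 120 (2010), 163--181.

\bibitem{KK} B.~L. Kaminski and J.-P. Katoen, \emph{On the hardness of
almost-sure termination}, in: MFCS 2015, Lecture Notes in Comput. Sci. 9234,
Springer, 2015, 307--318.

\bibitem{Kha} R.~Khasminskii, \emph{Stochastic Stability of Differential
Equations}, 2nd ed., Springer, 2012.

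\bibitem{Mat} Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press,
1993.

\bibitem{MMS} E.~Mayerhofer, J.~Muhle-Karbe and A.~G. Smirnov, \emph{A
characterization of the martingale property of exponentially affine
processes}, Stochastic Process. Appl. 121 (2011), 568--582.

\bibitem{McK} H.~P. McKean, \emph{Stochastic Integrals}, Academic Press, 1969.

\bibitem{MU} A.~Mijatovi\'c and M.~Urusov, \emph{On the martingale property of
certain local martingales}, Probab. Theory Related Fields 152 (2012), 1--30.

\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan,
\emph{Martingale approach to some limit theorems}, in: Papers from the Duke
Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\bibitem{Ric} D.~Richardson, \emph{Some undecidable problems involving
elementary functions of a real variable}, J. Symbolic Logic 33 (1968),
514--520.

\bibitem{Rog} H.~Rogers, \emph{Theory of Recursive Functions and Effective
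Computability}, McGraw-Hill, 1967.

\end{thebibliography}
\end{document}
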